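\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\title{\boldmath Massive $AdS_2$ scattering and the complete Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the Bethe equations of the $AdS_2\times S^2\times T^6$ worldsheet S-matrix of Hoare, Pittelli and Torrielli, for any number of massive and massless magnons. A change of variables turns the massive R-matrix, at finite coupling, into the relativistic ${\cal N}=1$ R-matrix with momentum-dependent masses. We then construct fermionic operators which diagonalise the transfer matrix for all real momenta, giving every eigenvector, eigenvalue and multiplicity. The massless limit solves the inversion relation of Fontanella and Torrielli and proves the eigenvalue formula conjectured by Torrielli. We also find a closed-form solution of the massive crossing equation, which is a regular phase for all real momenta and whose expansion starts with the Hern\'andez-L\'opez phase. The auxiliary Bethe equations are of the type conjectured by Sorokin, Tseytlin, Wulff and Zarembo, but in new Zhukovsky variables whose mass depends on the momentum.}

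\begin{document}
\maketitle

\section{Introduction}

Superstrings on $AdS_2\times S^2\times T^6$ are classically integrable, at least to quadratic order in the fermions. Sorokin, Tseytlin, Wulff and Zarembo (STWZ) showed this in \cite{STWZ}, where they also conjectured asymptotic Bethe equations for the massive modes. Hoare, Pittelli and Torrielli \cite{HPT,HPT2} later constructed an exact S-matrix for these modes. It is the graded product of two copies of a $4\times4$ R-matrix invariant under centrally-extended $\mathfrak{psu}(1|1)$. Its scalar factor was left undetermined, and to our knowledge the massive Bethe equations which follow from it have not been derived.

\subsection{The missing reference state}

The R-matrix is of eight-vertex type, so the algebraic Bethe ansatz has no reference state to start from. Fontanella and Torrielli \cite{FT} used the free-fermion condition to derive an inversion relation in the massless sector. This located the possible zeroes of the transfer-matrix eigenvalues, but not the eigenvalues themselves. They singled out the complete massless and massive Bethe equations as the main open problem.

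Torrielli \cite{T} computed the massless eigenvalues for up to four sites and conjectured a general formula. He also applied the inversion method to the massive R-matrix, without reaching an expression that could be compared with \cite{STWZ}. A free-fermion treatment of the $AdS_2$ transfer matrix on two sites was given in \cite{FF}.

\subsection{Relativistic ${\cal N}=1$ scattering}

More is known about the relativistic supersymmetric S-matrices of Shankar and Witten \cite{SW} and Schoutens \cite{Sch}. Following Felderhof \cite{Fel}, Ahn \cite{Ahn} and Moriconi and Schoutens \cite{MS} extracted the form of their transfer-matrix eigenvalues from an inversion relation. In \cite{MS} the overall constant is left open, the admissible choices of zeroes are inferred from counting and from small chains, and no eigenvectors are constructed.

We shall see that the massive $AdS_2$ R-matrix belongs to this family. Our eigenvalues therefore have the shape found in \cite{Ahn,MS}, but we obtain them from an operator identity which settles the points just listed. Treating a free-fermion transfer matrix as a Gaussian operator in each parity sector is an old idea \cite{Fel} (see \cite{PV} for a recent use). Our exchange relation is modelled on the compatibility condition for spin waves in \cite{Bei}.

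\subsection{This paper}

In section \ref{sec:R} we bring the massive R-matrix to relativistic form and recover its massless limits. In section \ref{sec:cross} we solve the massive crossing equation. In section \ref{sec:exch} we construct a one-parameter family of fermionic operators intertwined by the R-matrix. In section \ref{sec:T} we use them to diagonalise the transfer matrix, and in section \ref{sec:S3} we prove the conjecture of \cite{T}. Sections \ref{sec:BY} and \ref{sec:BY0} contain the main result, the Bethe equations of the two-copy S-matrix for massive and massless magnons. Section \ref{sec:STWZ} compares them with \cite{STWZ}.

The physical inputs are the R-matrix of \cite{HPT}, the cross-unitarity condition and the Bethe-Yang quantisation condition. Everything else is derived below.

\section{\label{sec:R}Massive representation of centrally-extended $\mathfrak{psu}(1|1)$}

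Let $h>0$ be the coupling. A magnon has mass $m>0$, momentum $p\in(-2\pi,2\pi)$ with $p\neq0$, and energy $e=\sqrt{m^2+4h^2\sin^2\frac p2}$. Different magnons may have different masses. We introduce real variables $\theta$, $k$ and $\kappa>0$ by
\begin{equation}\label{var}
m\sinh\theta=2h\sin\frac p2,\qquad k=2\sqrt{\frac hm}\,\sin\frac p4,\qquad \kappa=k^2=\sinh\theta\,\tan\frac p4 ,
\end{equation}
so that $e=m\cosh\theta$. The Zhukovsky variables of \cite{HPT} are then
\begin{equation}
x^\pm=r\,u^{\pm2},\qquad r=\coth\frac\theta2,\qquad u=e^{ip/4},
\end{equation}
and $\eta=\sqrt{i(x^--x^+)}$ obeys
\begin{equation}\label{eta}
\eta\sinh\frac\theta2=\sqrt2\,k\cos\frac p4 .
\end{equation}
The module is spanned by a boson $|\phi\rangle$ and a fermion $|\psi\rangle=c^\dagger|\phi\rangle$. Up to factors depending only on $h$, the supercharges are $\mathfrak Q=u\eta\,(c^\dagger+c/r)$ and $\mathfrak S=u^{-1}\eta\,(c+c^\dagger/r)$.

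\subsection{Relativistic form of the R-matrix}

The R-matrix acts as
\begin{align}
R|\phi\phi\rangle&=S_1|\phi\phi\rangle+Q|\psi\psi\rangle, & R|\psi\psi\rangle&=S_2|\psi\psi\rangle+Q|\phi\phi\rangle,\nonumber\\
R|\phi\psi\rangle&=T_1|\phi\psi\rangle+W|\psi\phi\rangle, & R|\psi\phi\rangle&=T_2|\psi\phi\rangle+W|\phi\psi\rangle .
\end{align}
Up to an overall factor, its entries are \cite{HPT,HPT2}
\begin{align}
S_1&=\frac{u_1^2}{u_2^2}\Big[x_1^--x_2^++f\Big(1-\frac1{x_1^+x_2^-}\Big)\Big], &
S_2&=x_1^+-x_2^-+f\Big(1-\frac1{x_1^-x_2^+}\Big),\nonumber\\
T_1&=\frac1{u_2^2}\Big[x_1^+-x_2^++f\Big(1-\frac1{x_1^-x_2^-}\Big)\Big], &
T_2&=u_1^2\Big[x_1^--x_2^-+f\Big(1-\frac1{x_1^+x_2^+}\Big)\Big],\nonumber\\
W&=-i\frac{u_1}{u_2}\,\eta_1\eta_2, &
Q&=-i\frac{u_2}{u_1}\,\eta_1\eta_2\,\frac{f}{x_1^-x_2^+},
\end{align}
where, writing $\theta=\theta_1-\theta_2$ from now on,
\begin{equation}\label{f}
f=\frac{r_1-r_1^{-1}-r_2+r_2^{-1}}{1-(r_1r_2)^{-2}}=-r_1r_2\tanh\frac\theta2 .
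\end{equation}

These expressions simplify considerably. One has
\begin{equation}\label{S1}
\frac{u_2}{u_1}S_1=\frac{r_1}{u_1u_2}-r_2u_1u_2+f\Big(\frac{u_1}{u_2}-\frac{u_2}{r_1r_2u_1}\Big).
\end{equation}
Multiplying by $-\cosh\frac\theta2\sinh\frac{\theta_1}2\sinh\frac{\theta_2}2$ and setting $p_\pm=\frac14(p_1\pm p_2)$, we get
\begin{align}
&\frac12\sinh\theta\,(\cos p_++\cos p_-)+\frac i2\sinh\theta_1(\sin p_++\sin p_-)+\frac i2\sinh\theta_2(\sin p_+-\sin p_-)\nonumber\\
&\qquad=\cos\frac{p_1}4\cos\frac{p_2}4\,\big[\sinh\theta+i(\kappa_1+\kappa_2)\big].
\end{align}
The entries $T_1$, $T_2$ and $S_2$, multiplied by $u_2/u_1$, are given by (\ref{S1}) with $u_1$, $u_2$ or both inverted at fixed $r_j$. This reverses the sign of $\kappa_1$, $\kappa_2$ or both. The off-diagonal entries follow from (\ref{eta}) and (\ref{f}). Dropping the common factor, we arrive at the following.

\medskip\noindent{\bf Result 1.} {\it For all values of the coupling and of the masses, the $AdS_2$ R-matrix is}
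\begin{equation}\label{R}
\begin{aligned}
S_{1,2}&=\sinh\theta\pm i(\kappa_1+\kappa_2), &\qquad W&=2ik_1k_2\cosh\tfrac\theta2,\\
T_{1,2}&=\sinh\theta\mp i(\kappa_1-\kappa_2), & Q&=-2ik_1k_2\sinh\tfrac\theta2 .
\end{aligned}
\end{equation}

Up to conventions for fermionic signs and phases, this is the ${\cal N}=1$ matrix of \cite{Sch}, as written in eqs.~(2.5)--(2.6) of \cite{MS}, with $\kappa_j$ playing the role of the masses. For $\kappa_1=\kappa_2$ it is Solution 7 of \cite{FT}, up to $|\psi\rangle\to i|\psi\rangle$. In those relativistic models the $\kappa_j$ are constants not exceeding $1$. Here they depend on the momenta and can be arbitrarily large.

We shall work with Hermitian Majorana operators, which square to $1$ and mutually anticommute:
\begin{equation}
\gamma_j=c_j+c_j^\dagger,\qquad \bar\gamma_j=i(c_j^\dagger-c_j),\qquad P_j=1-2c_j^\dagger c_j=-i\gamma_j\bar\gamma_j .
\end{equation}
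With $|\psi\psi\rangle=c_1^\dagger c_2^\dagger|\phi\phi\rangle$, eq.~(\ref{R}) reads
\begin{align}
R_{12}&=\sinh\theta+i\kappa_1P_2+i\kappa_2P_1-k_1k_2\big(e^{\theta/2}\gamma_1\bar\gamma_2+e^{-\theta/2}\gamma_2\bar\gamma_1\big)=\sinh\theta+A\bar A,\label{Rmaj}\\
A&=k_2e^{\theta/4}\gamma_1-k_1e^{-\theta/4}\gamma_2,\qquad \bar A=k_2e^{-\theta/4}\bar\gamma_1-k_1e^{\theta/4}\bar\gamma_2 .\nonumber
\end{align}
The operators $A$ and $\bar A$ anticommute and square to scalars. Since $R_{21}=-\sinh\theta+A\bar A$, we have
\begin{equation}\label{G}
R_{12}R_{12}^\dagger=-R_{12}R_{21}=G_{12},\qquad G_{12}=\sinh^2\theta+\kappa_1^2+\kappa_2^2+2\kappa_1\kappa_2\cosh\theta>0 .
\end{equation}
Let $R'$ be the same operator built from a second set of fermions. The complete S-matrix is
\begin{equation}\label{Sfull}
{\cal S}_{12}=\Sigma_{12}\,\frac{R_{12}R'_{12}}{G_{12}},
\end{equation}
where $\Sigma_{12}$ is the dressing factor.

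\subsection{Connection with massless scattering}

As $m\to0$ at fixed $p$ and $h$, the rapidity tends to $+\infty$ for right movers ($p>0$) and to $-\infty$ for left movers. The ratio
\begin{equation}
\nu=\frac{\kappa}{\sinh\theta}=\tan\frac p4
\end{equation}
stays fixed. For two magnons of the same chirality the limit depends on how $\theta_1-\theta_2$ behaves. For two right movers, (\ref{Rmaj}) gives
\begin{align}
\theta\to+\infty:\qquad \frac{R_{12}}{i\kappa_1}&\to P_2+i\sqrt{\frac{\nu_2}{\nu_1}}\,\gamma_1\bar\gamma_2,\label{sol3}\\
\theta\to-\infty:\qquad \frac{R_{12}}{i\kappa_2}&\to P_1+i\sqrt{\frac{\nu_1}{\nu_2}}\,\gamma_2\bar\gamma_1 .\label{sol5}
\end{align}
These are the non-relativistic versions of Solutions 3 and 5 of \cite{FT}. By (\ref{f}) they correspond to $f\to-1$ and $f\to+1$. Their relativistic versions follow on replacing $\nu_j$ by $e^{\vartheta_j}$, where $\vartheta_j$ is the massless rapidity.

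\section{\label{sec:cross}Crossing and dressing factor}

The crossing map $x_1^\pm\to1/x_1^\pm$ is
\begin{equation}
\theta_1\to\theta_1+i\pi,\qquad p_1\to-p_1,\qquad \kappa_1\to\kappa_1 .
\end{equation}
The accompanying sign of $k_1$ is the basis change $|\psi\rangle\to-|\psi\rangle$, which we absorb in the charge conjugation matrix. As in \cite{FT}, let $X^c=C^{-1}X^{str_1}C$ with $C=\mathrm{diag}(i,1)$. This operation fixes $1$ and $P_1$, and it sends $\gamma_1\to-i\gamma_1$ and $\bar\gamma_1\to i\bar\gamma_1$. From (\ref{Rmaj}) and (\ref{G}),
\begin{equation}
R(\theta+i\pi)^c=-\sinh\theta+A\bar A,\qquad R(\theta)\,R(\theta+i\pi)^c=-G(\theta).
\end{equation}
Cross-unitarity and braiding unitarity of (\ref{Sfull}) therefore require
\begin{equation}\label{cross}
\Sigma_{12}(\theta)\,\Sigma_{12}(\theta+i\pi)=\frac{G(\theta+i\pi)}{G(\theta)},\qquad \Sigma_{12}(\theta)\,\Sigma_{21}(-\theta)=1 .
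\end{equation}

Write $\kappa_j=\sin\alpha_j$, with $\alpha_j\in(0,\frac\pi2]$ if $\kappa_j\le1$ and $\mathrm{Re}\,\alpha_j=\frac\pi2$ otherwise. Set $\alpha_\pm=\alpha_1\pm\alpha_2$. Then
\begin{equation}\label{Gfac}
G(\theta)=(\cosh\theta-\cos\alpha_+)(\cosh\theta+\cos\alpha_-).
\end{equation}
We use two building blocks,
\begin{equation}
\varphi(x)=\exp\Big(\frac1{i\pi}\int_0^x\frac{z\,dz}{\sinh z}\Big),\qquad
\omega(a)=\frac{\sinh\theta+i\sin a}{\sinh\theta-i\sin a}=\frac{\tanh\frac{\theta+ia}2}{\tanh\frac{\theta-ia}2}.
\end{equation}
The function $\varphi$ is a sine-Gordon dressing factor. Similar products with shifted arguments appear in \cite{MS}, and for $AdS_3$ in \cite{FS}.

\medskip\noindent{\bf Result 2.} {\it The function
\begin{equation}\label{Sigma}
\Sigma_{12}=\frac{\Sigma_0}{\omega(\alpha_+)}\;\frac{\sinh\theta+i(\kappa_1+\kappa_2)}{\sinh\theta-i(\kappa_1+\kappa_2)},\qquad
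\Sigma_0=\frac{\varphi(\theta+i\alpha_+)\,\varphi(\theta-i\alpha_+)}{\varphi(\theta+i\alpha_-)\,\varphi(\theta-i\alpha_-)},
\end{equation}
is meromorphic in $(\theta,\alpha_1,\alpha_2)$ and solves (\ref{cross}). It is real-analytic and of modulus one for all real $\theta$ and all $\kappa_1,\kappa_2>0$.}

\medskip
The logarithmic derivative of $\varphi$ has integer residues $n(-1)^n$ at $x=i\pi n$, so $\varphi$ is meromorphic. Its definition gives
\begin{equation}\label{phi}
\varphi(x)\varphi(-x)=1,\qquad \overline{\varphi(x)}=\frac1{\varphi(\bar x)},\qquad \varphi(x)\varphi(x+i\pi)=\mathrm{const}\cdot\coth\frac x2 ,
\end{equation}
where the last identity is checked by logarithmic differentiation. The first identity gives braiding unitarity. The last one gives
\begin{equation}
\Sigma_0(\theta)\Sigma_0(\theta+i\pi)=\frac{\cosh\theta+\cos\alpha_+}{\cosh\theta-\cos\alpha_+}\;\frac{\cosh\theta-\cos\alpha_-}{\cosh\theta+\cos\alpha_-},
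\end{equation}
which is $G(\theta+i\pi)/G(\theta)$ by (\ref{Gfac}). The other two factors in (\ref{Sigma}) are inverted by $\theta\to\theta+i\pi$, so (\ref{cross}) holds.

For regularity, put $\tilde\varphi(x)=\varphi(x)\coth\frac x2$. It has no zeroes or poles in $0<\mathrm{Im}\,x<2\pi$, while $\varphi$ has none in $|\mathrm{Im}\,x|<\pi$. We have
\begin{equation}
\frac{\Sigma_0}{\omega(\alpha_+)}=-\frac{\tilde\varphi(\theta+i\alpha_+)}{\tilde\varphi(-\theta+i\alpha_+)}\;\frac{\varphi(-\theta+i\alpha_-)}{\varphi(\theta+i\alpha_-)} .
\end{equation}
Since $0<\mathrm{Re}\,\alpha_+\le\pi$ and $|\mathrm{Re}\,\alpha_-|<\frac\pi2$, this is analytic for real $\theta$.

It remains to control the branch point of $\alpha_j$ at $\kappa_j=1$. The map $\alpha_1\to\pi-\alpha_1$ sends $\alpha_\pm\to\pi-\alpha_\mp$. By (\ref{phi}) it multiplies $\Sigma_0$ by $\omega(\alpha_-)/\omega(\alpha_+)$, and it sends $\omega(\alpha_+)$ to $\omega(\alpha_-)$. So $\Sigma_{12}$ is invariant, and the same holds for $\alpha_2$ by symmetry. Hence $\Sigma_{12}$ has no branch point at $\kappa_j=1$. Finally, complex conjugation sends $\Sigma_{12}(\alpha_j)$ to $1/\Sigma_{12}(\bar\alpha_j)$, and $\bar\alpha_j$ is either $\alpha_j$ or $\pi-\alpha_j$. This proves $|\Sigma_{12}|=1$.

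\medskip\noindent{\bf Comment.} At fixed mass, $\kappa_1$ varies along the crossing path. If $|p_1|<\pi$ and $e_1^2<2hm_1$, then (\ref{var}) gives $|\kappa_1|\le e_1^2/(2hm_1)<1$ on the whole segment from $\theta_1$ to $\theta_1+i\pi$. Thus $\alpha_1$ returns to its initial value and (\ref{cross}) is the crossing equation along this segment. For other momenta we define the path by continuation from this region, avoiding $\kappa_1=\pm1$.

\medskip
In the near-BMN regime we set $m=1$, rescale $p\to p/h$ and take $h$ large. Then $\kappa_j\simeq p_j^2/4h$ and $\sinh\theta\simeq p_1e_2-p_2e_1$. For fixed $\theta\ne0$ the two rational factors in (\ref{Sigma}) cancel up to $O(\kappa^3)$. Taylor expansion of $\Sigma_0$ gives $\log\Sigma_0\simeq-4\alpha_1\alpha_2(\log\varphi)''(\theta)$, that is,
\begin{equation}\label{HL}
\log\Sigma_{12}=\frac{i\,p_1^2p_2^2}{4\pi h^2}\;\frac{\sinh\theta-\theta\cosh\theta}{\sinh^2\theta}+O(h^{-3}).
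\end{equation}
The tree-level S-matrix thus comes entirely from $RR'/G$. The term (\ref{HL}) has the momentum dependence of the Hern\'andez-L\'opez phase \cite{HL}, which is the one-loop phase found in \cite{AMSW,RSTW}. As usual, (\ref{cross}) fixes $\Sigma_{12}$ only up to solutions of the homogeneous equation, and we do not claim that (\ref{Sigma}) is the string's dressing factor beyond this order. Nothing below depends on the choice.

\section{\label{sec:exch}Exchange relations}

For a complex parameter $\lambda$, define $s_j=\sinh(\theta_j-\lambda)$ and
\begin{equation}
v_j=k_j\big(e^{\frac{\theta_j-\lambda}2}\gamma_j+ie^{-\frac{\theta_j-\lambda}2}\bar\gamma_j\big),\qquad
\chi_j(\lambda)=\frac{v_j}{s_j+i\kappa_j},\qquad \ell_j(\lambda)=\frac{s_j-i\kappa_j}{s_j+i\kappa_j}.
\end{equation}
We claim that, for every $\lambda$,
\begin{equation}\label{exch}
R_{12}\,(\chi_1+\ell_1\chi_2)=(\chi_2+\ell_2\chi_1)\,R_{12}.
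\end{equation}
At $\lambda=0$ one has $\ell_j=e^{-ip_j/2}$ and $\chi_j\propto\mathfrak S$, so (\ref{exch}) is the invariance of $R$ under the braided coproduct of $\mathfrak S$. Likewise $\lambda=i\pi$ gives $\mathfrak Q$.

To prove (\ref{exch}), set $\mu=\frac14(\theta_1+\theta_2)-\frac\lambda2$ and
\begin{equation}
\Phi=s_2v_1+s_1v_2,\qquad \Xi=i(\kappa_2v_1-\kappa_1v_2)=k_1k_2\big(ie^{\mu}A-e^{-\mu}\bar A\big).
\end{equation}
After clearing denominators, (\ref{exch}) becomes $[R,\Phi]+\{R,\Xi\}=0$. Since $A\bar A$ anticommutes with $A$ and $\bar A$, we have $\{R,\Xi\}=2\sinh\theta\;\Xi$. Using $s_{1,2}=\sinh(2\mu\pm\frac\theta2)$, we also find
\begin{align}
\{A,\Phi\}&=2k_1k_2e^{\mu}\big(s_2e^{\theta/2}-s_1e^{-\theta/2}\big)=-2k_1k_2e^{-\mu}\sinh\theta,\nonumber\\
\{\bar A,\Phi\}&=2ik_1k_2e^{-\mu}\big(s_2e^{-\theta/2}-s_1e^{\theta/2}\big)=-2ik_1k_2e^{\mu}\sinh\theta .
\end{align}
Therefore $[R,\Phi]=A\{\bar A,\Phi\}-\{A,\Phi\}\bar A=-2\sinh\theta\;\Xi$, as required.

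On $N$ sites we define
\begin{equation}
B(\lambda)=\sum_{j=1}^N\chi_j\,\ell_{j+1}\cdots\ell_N,\qquad L(\lambda)=\prod_{j=1}^N\ell_j .
\end{equation}
On a single site, $\{v_j(\lambda),v_j(\lambda')\}=4\kappa_j\sinh\big(\theta_j-\frac{\lambda+\lambda'}2\big)$, which is equivalent to
\begin{equation}
\{\chi_j(\lambda),\chi_j(\lambda')\}=\frac{1-\ell_j(\lambda)\ell_j(\lambda')}{i\cosh\frac{\lambda-\lambda'}2}.
\end{equation}
The sum over sites telescopes:
\begin{equation}\label{BB}
\{B(\lambda),B(\lambda')\}=\frac{1-L(\lambda)L(\lambda')}{i\cosh\frac{\lambda-\lambda'}2}.
\end{equation}
For real $\lambda$ one has $\ell_j(\lambda+i\pi)=\overline{\ell_j(\lambda)}=1/\ell_j(\lambda)$ and $\chi_j(\lambda+i\pi)=i\chi_j(\lambda)^\dagger$. Hence $B(\lambda+i\pi)=iB(\lambda)^\dagger$, and for real arguments
\begin{equation}\label{BBd}
\{B(\lambda),B(\lambda')^\dagger\}=\frac{1-L(\lambda)/L(\lambda')}{i\sinh\frac{\lambda-\lambda'}2}.
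\end{equation}

\section{Bethe ansatz}

\subsection{\label{sec:T}Diagonalisation of the transfer matrix}

Let $\varepsilon=+1$ for periodic fermions and $\varepsilon=-1$ for antiperiodic ones. With an auxiliary magnon $(\theta_0,k_0)$, the monodromy and transfer matrices are
\begin{equation}
M=R_{01}\cdots R_{0N},\qquad t_\varepsilon=M_{\phi\phi}-\varepsilon M_{\psi\psi},
\end{equation}
where the subscripts denote the diagonal blocks in the auxiliary space.

For real $\lambda$ we can write
\begin{equation}
L=e^{-i\delta},\qquad \delta(\lambda)=\sum_{j=1}^N\delta_j(\lambda),\qquad \delta_j=2\arg(s_j+i\kappa_j)\in(0,2\pi).
\end{equation}
Since $\delta_j'=2\kappa_j\cosh(\theta_j-\lambda)/(s_j^2+\kappa_j^2)>0$, the function $\delta$ increases strictly from $0$ to $2\pi N$. The real solutions of $L(\lambda)=\varepsilon$ are therefore simple, and they are labelled by integers $I$:
\begin{equation}\label{roots}
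\delta(\lambda_I)=\pi I,\qquad 0<I<2N,\qquad (-1)^I=\varepsilon .
\end{equation}
There are $N$ of them for $\varepsilon=-1$ and $N-1$ for $\varepsilon=+1$. By (\ref{BB}) and (\ref{BBd}), the operators
\begin{equation}
b_I=\frac{B(\lambda_I)}{\sqrt{2\delta'(\lambda_I)}}
\end{equation}
satisfy $\{b_I,b_{I'}\}=0$ and $\{b_I,b_{I'}^\dagger\}=\delta_{II'}$. We put $\sigma_I=1-2b_I^\dagger b_I$ and $K_\pm=\sum_j\kappa_je^{\pm\theta_j}$.

\medskip\noindent{\bf Result 3.} {\it For every $N\geq1$, all real $\theta_j$ and all real $k_j\ne0$,
\begin{equation}\label{main}
t_\varepsilon=C_\varepsilon\prod_I\big(\sinh(\theta_0-\lambda_I)+i\kappa_0\,\sigma_I\big),\qquad C_-=2,\qquad C_+=2i\sqrt{K_+K_-}.
\end{equation}
For $\varepsilon=-1$, each choice of signs $\sigma_I=\pm1$ occurs once, and the total fermion parity is $\prod_jP_j=\prod_I\sigma_I$. For $\varepsilon=+1$, each choice occurs twice, on one bosonic and one fermionic state.}

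\medskip
The eigenvectors are obtained by acting with the $b_I^\dagger$ on the common kernel of the $b_I$, which takes the place of the missing reference state. Both sides of (\ref{main}) are entire in $\theta_0$ and $k_0$, so in the proof we take these real, with $k_0\neq0$.

\paragraph{Exchange with the transfer matrix.} Applying (\ref{exch}) to $R_{0N},\dots,R_{01}$ in turn gives
\begin{equation}\label{MB}
M\,(\chi_0+\ell_0B)=(B+L\chi_0)\,M .
\end{equation}
Any operator can be written as $X=X_1+P_0X_P+\gamma_0X_\gamma+\bar\gamma_0X_{\bar\gamma}$, with coefficients built from the fermions on sites $1,\dots,N$. Define $\tau_-(X)=2X_1$ and $\tau_+(X)=2X_P$, so that $t_\varepsilon=\tau_\varepsilon(M)$. These maps commute with left and right multiplication by $B$.

The coefficients $M_\gamma$ and $M_{\bar\gamma}$ are odd, so they anticommute with $\chi_0$. The products $\chi_0\gamma_0$ and $\gamma_0\chi_0$ have equal scalar parts and opposite $P_0$ parts, and the same holds with $\bar\gamma_0$. It follows that $\tau_\varepsilon(M\chi_0)=\varepsilon\,\tau_\varepsilon(\chi_0M)$. Applying $\tau_\varepsilon$ to (\ref{MB}), we obtain
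\begin{equation}\label{tB}
B\,t_\varepsilon-\ell_0\,t_\varepsilon B=(\varepsilon-L)\,\tau_\varepsilon(\chi_0M).
\end{equation}
The right-hand side vanishes at $\lambda_I$ and at $\lambda_I+i\pi$. Thus
\begin{equation}\label{tb}
b_I\,t_\varepsilon=\ell_0(\lambda_I)\,t_\varepsilon b_I,\qquad b_I^\dagger\,t_\varepsilon=\ell_0(\lambda_I)^{-1}\,t_\varepsilon b_I^\dagger .
\end{equation}

\paragraph{Completeness.} The operator $V=\prod_I(\sinh(\theta_0-\lambda_I)+i\kappa_0\sigma_I)$ is invertible and obeys the same relations (\ref{tb}). So $V^{-1}t_\varepsilon$ commutes with all $b_I$ and $b_I^\dagger$. For $\varepsilon=-1$ these $2N$ operators generate the full matrix algebra, and $V^{-1}t_-$ is a scalar.

For $\varepsilon=+1$ two more generators are needed. As $\lambda\to\pm\infty$, the operator $e^{|\lambda|/2}B(\lambda)$ tends to a non-zero multiple of $q_\pm$, where
\begin{equation}\label{q}
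q_+=\sum_jk_je^{\theta_j/2}\bar\gamma_j,\qquad q_-=\sum_jk_je^{-\theta_j/2}\gamma_j,\qquad q_\pm^2=K_\pm,\qquad\{q_+,q_-\}=0 .
\end{equation}
In these limits $L$ and $\ell_0$ tend to $1$, and $\chi_0=O(e^{-|\lambda|/2})$. Eq.~(\ref{BB}) then shows that $q_\pm$ anticommute with all $b_I$ and $b_I^\dagger$, and (\ref{tB}) shows that they commute with $t_+$. Together with the $b_I$ and $b_I^\dagger$ they generate the full matrix algebra, so $V^{-1}t_+$ is a scalar too. The odd operators $q_\pm$ account for the boson-fermion doubling.

\paragraph{Normalisation.} We fix the scalar by taking the normalised trace over sites $1,\dots,N$. For $V$ this gives $\prod_I\sinh(\theta_0-\lambda_I)$. Each site occurs in only one factor of $M$, so the trace replaces $R_{0j}$ by $\sinh(\theta_0-\theta_j)+i\kappa_jP_0$. Hence $2^{-N}\mathrm{tr}\,t_\varepsilon=D_\varepsilon(\theta_0)$, where
\begin{equation}\label{D}
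D_\varepsilon(\lambda)=\prod_j\big(\sinh(\lambda-\theta_j)+i\kappa_j\big)-\varepsilon\prod_j\big(\sinh(\lambda-\theta_j)-i\kappa_j\big).
\end{equation}
Let $n$ be the number of roots (\ref{roots}). Then $D_\varepsilon$ is a Laurent polynomial in $e^\lambda$ with exponents between $-n$ and $n$. It is proportional to $L-\varepsilon$, so it vanishes at the $2n$ points $e^\lambda=\pm e^{\lambda_I}$. Therefore
\begin{equation}\label{Dfac}
D_\varepsilon(\lambda)=C_\varepsilon\prod_I\sinh(\lambda-\lambda_I)
\end{equation}
for a constant $C_\varepsilon$. Comparing the limits $\lambda\to\pm\infty$ gives
\begin{equation}
C_-\,e^{\mp\sum\lambda_I}=2\,e^{\mp\sum\theta_j},\qquad C_+\,e^{\mp\sum\lambda_I}=2iK_\pm\,e^{\mp\sum\theta_j},
\end{equation}
which yields the stated constants.

Finally, the term of highest order in $k_0$ in $t_-$ is $2(i\kappa_0)^N\prod_jP_j$, by (\ref{Rmaj}). Comparing with (\ref{main}) gives $\prod_jP_j=\prod_I\sigma_I$ and completes the proof. For bosonic states this is the selection rule which \cite{MS} inferred from small chains.

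\subsection{\label{sec:S3}Spectrum for Solution 3}

Now send $N_R$ right movers and $N_L$ left movers to zero mass. At fixed real $\lambda$ their factors become
\begin{equation}\label{ell0}
\ell_j\to\frac{e^{-\lambda}-i\nu_j}{e^{-\lambda}+i\nu_j}\quad\mbox{(right)},\qquad
\ell_j\to\frac{e^{\lambda}-i\nu_j}{e^{\lambda}+i\nu_j}\quad\mbox{(left)}.
\end{equation}
The operator $\chi_j$ tends to a multiple of $\gamma_j$ for right movers and of $\bar\gamma_j$ for left movers. The function $\delta$ and its derivative converge locally uniformly. The limit of $\delta$ has positive derivative and range $\big(\pi N_L,\pi(2N-N_R)\big)$. Hence $\lambda_I$ and $b_I$ have finite limits when
\begin{equation}\label{finite}
N_L<I<2N-N_R .
\end{equation}
The roots with larger $I$ tend to $+\infty$, and those with smaller $I$ tend to $-\infty$.

The transfer matrix $T$ of \cite{FT,T} is built from Solution 3, on $N$ right movers and without fermionic signs. It is $T=\mathrm{tr}_0\,S_{01}\cdots S_{0N}$, where $S=R\,\Pi$, $\Pi=\mathrm{diag}(1,1,1,-1)$, and $R$ is the $4\times4$ matrix of (\ref{sol3}).

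To relate $T$ to $t_\pm$, note that the Jordan-Wigner string of $R_{0j}$ is produced by conjugation with $\Pi_{01}\cdots\Pi_{0,j-1}$. Consequently
\begin{equation}
M=S_{01}\cdots S_{0N}\,\Pi_{01}\cdots\Pi_{0N}.
\end{equation}
The product of the $\Pi_{0j}$ equals $1$ on the auxiliary state $|\phi\rangle$ and $\prod_jP_j$ on $|\psi\rangle$. So $T=t_-$ on bosonic states and $T=t_+$ on fermionic states.

By (\ref{sol3}), we reach Solution 3 by dividing each $R_{0j}$ by $i\kappa_0$, sending $\theta_0\to+\infty$ at fixed $\nu_0$, and then sending all $\theta_j\to+\infty$. The first limit in (\ref{main}) gives
\begin{equation}
\frac{t_+}{(i\kappa_0)^N}\to0,\qquad \frac{t_-}{(i\kappa_0)^N}\to2\prod_jP_j\;\prod_I\Big(1-\frac{i\sigma_I\,e^{-\lambda_I}}{\nu_0}\Big),
\end{equation}
since $t_+$ has only $N-1$ factors. In the second limit, the factors with $\lambda_I\to+\infty$ tend to $1$. By (\ref{finite}), the remaining ones have odd $I<N$.

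Each choice of the remaining $\lfloor N/2\rfloor$ signs occurs $2^{N-\lfloor N/2\rfloor}$ times. The limiting $b_I$ contain only the $\gamma_j$. Thus $\bar\gamma_1$ commutes with the remaining $\sigma_I$ and reverses the parity, so exactly half of these states are bosonic. We have shown the following.

\medskip\noindent{\bf Result 4.} {\it The transfer matrix $T$ vanishes on fermionic states. On bosonic states it is diagonalisable, with eigenvalues
\begin{equation}\label{conj}
2\prod_{a=1}^{\lfloor N/2\rfloor}\Big(1\pm\frac{i\,w_a}{\nu_0}\Big),\qquad \sum_{j=1}^N\arctan\frac{\nu_j}{w_a}=\Big(a-\frac12\Big)\pi,\qquad w_a>0 .
\end{equation}
The signs are independent, and each choice has multiplicity $2^{N-1-\lfloor N/2\rfloor}$.}

\medskip
For $\nu_j=e^{\vartheta_j}$, the numbers $e^{\beta}=\pm iw_a$ solve $\prod_j\tanh\frac{\beta-\vartheta_j}2=-1$, which is the auxiliary equation of \cite{FT}. So (\ref{conj}) proves the conjecture (3.33) of \cite{T}, in both the relativistic and the non-relativistic case. The multiplicities $1,2,2$ for $N=2,3,4$ agree with the explicit computations there.

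\subsection{\label{sec:BY}Bethe equations for massive $AdS_2$}

For $N$ magnons on a circle of length $J$, the Bethe-Yang conditions are
\begin{equation}\label{BYop}
e^{ip_jJ}\,{\cal Y}_j|\Psi\rangle=|\Psi\rangle,\qquad {\cal Y}_j={\cal S}_{j,j+1}\cdots{\cal S}_{jN}\;Z_jZ_j'\;{\cal S}_{j1}\cdots{\cal S}_{j,j-1}.
\end{equation}
Here $Z_j=1$ for $\varepsilon=+1$ and $Z_j=P_j$ for $\varepsilon=-1$, and a prime refers to the second copy.

\medskip\noindent{\bf Result 5.} {\it For all real momenta, the ${\cal Y}_j$ are simultaneously diagonalisable, and (\ref{BYop}) is equivalent to
\begin{align}
e^{ip_jJ}\prod_{l\ne j}\Sigma_{jl}\;\prod_I\left(\frac{\sinh(\theta_j-\lambda_I)+i\kappa_j}{\sinh(\theta_j-\lambda_I)-i\kappa_j}\right)^{n_I}&=\varepsilon,\label{BE1}\\
\prod_{j=1}^N\frac{\sinh(\theta_j-\lambda_I)-i\kappa_j}{\sinh(\theta_j-\lambda_I)+i\kappa_j}&=\varepsilon .\label{BE2}
\end{align}
The $\lambda_I$ are all the real solutions of (\ref{BE2}), and $n_I=\frac12(\sigma_I+\sigma_I')$ with independent signs $\sigma_I,\sigma_I'=\pm1$. Each choice of signs labels one joint eigenvector for $\varepsilon=-1$ and four for $\varepsilon=+1$. These vectors form a basis of the $4^N$-dimensional space.}

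\medskip
At $(\theta_0,k_0)=(\theta_j,k_j)$, eq.~(\ref{R}) shows that $R_{0j}$ is $2i\kappa_j$ times the graded permutation. Moving the permutation through the monodromy matrix gives
\begin{equation}
t_\varepsilon(\theta_j,k_j)=2i\kappa_j\,R_{j,j+1}\cdots R_{jN}\,Z_j\,R_{j1}\cdots R_{j,j-1}.
\end{equation}
Let $\Lambda_j(\sigma)$ be the eigenvalue (\ref{main}) at this point. Then ${\cal Y}_j$ has eigenvalues
\begin{equation}\label{Yeig}
-\frac{\Lambda_j(\sigma)\Lambda_j(\sigma')}{4\kappa_j^2}\prod_{l\neq j}\frac{\Sigma_{jl}}{G_{jl}} .
\end{equation}

We first evaluate this for $\sigma'=-\sigma$. Since $\sinh^2x+\kappa_j^2=\sinh(x+i\alpha_j)\sinh(x-i\alpha_j)$, eq.~(\ref{Dfac}) gives
\begin{equation}
\Lambda_j(\sigma)\Lambda_j(-\sigma)=D_\varepsilon(\theta_j+i\alpha_j)\,D_\varepsilon(\theta_j-i\alpha_j).
\end{equation}
At $\theta_j+i\alpha_j$ the second product in (\ref{D}) vanishes, and at $\theta_j-i\alpha_j$ the first one does. Moreover,
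\begin{equation}
\big(\sinh(\theta_j-\theta_l+i\alpha_j)+i\kappa_l\big)\big(\sinh(\theta_j-\theta_l-i\alpha_j)-i\kappa_l\big)=G_{jl},\qquad G_{jj}=4\kappa_j^2 .
\end{equation}
Therefore
\begin{equation}
\Lambda_j(\sigma)\Lambda_j(-\sigma)=-4\varepsilon\kappa_j^2\prod_{l\ne j}G_{jl}.
\end{equation}
For general $\sigma'$, eq.~(\ref{main}) gives $\Lambda_j(\sigma')/\Lambda_j(-\sigma)=\prod_I\ell_j(\lambda_I)^{-n_I}$. So (\ref{Yeig}) equals $\varepsilon\prod_{l\ne j}\Sigma_{jl}\prod_I\ell_j(\lambda_I)^{-n_I}$, which proves (\ref{BE1}). The multiplicities follow from Result 3.

\subsection{\label{sec:BY0}Bethe equations with massless magnons}

With massless magnons one must choose between (\ref{sol3}) and (\ref{sol5}) for each pair of equal chirality. A choice compatible with braiding unitarity is obtained by ordering the limits. We number the massless right movers $a=1,\dots,N_R$ and let $\theta_1\to\infty$ and $\theta_{a+1}-\theta_a\to\infty$. We do the same for the left movers, using $|\theta_a|$. The unitary operators $RR'/G$ then converge, and so does the joint spectrum of the Bethe-Yang operators built from them. The scalar factors involving massless magnons are left arbitrary.

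\medskip\noindent{\bf Result 6.} {\it Result 5 holds for any mixture of massive and massless magnons, with two changes. In (\ref{BE1}) and (\ref{BE2}) one keeps only the roots (\ref{finite}), and uses (\ref{ell0}) for massless magnons. For the $a$-th massless right or left mover, the left-hand side of (\ref{BE1}) is multiplied by
\begin{equation}\label{sign}
\prod_{b=0}^{a-1}(-1)^{n_{2N-N_R+b}}\quad\mbox{(right)},\qquad \prod_{b=0}^{a-1}(-1)^{n_{N_L-b}}\quad\mbox{(left)},
\end{equation}
where $n_I=0$ if $(-1)^I\neq\varepsilon$.}

\medskip
Only the roots which escape to infinity need discussion. Take $I=2N-N_R+b$ with $0\le b<N_R$, so that $\lambda_I\to+\infty$. For massive magnons and left movers, $\delta_j(\lambda_I)\to2\pi$ and $\ell_j(\lambda_I)\to1$. For a right mover,
\begin{equation}
\cot\frac{\delta_a}2=\frac{e^{-\lambda_I}-e^{\lambda_I-2\theta_a}}{\nu_a\,(1-e^{-2\theta_a})}.
\end{equation}
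Pass to a subsequence along which each $\lambda_I-2\theta_a$ has a limit in $[-\infty,+\infty]$. Then $\delta_a$ tends to $\pi$ if this limit is $-\infty$, to $2\pi$ if it is $+\infty$, and to a value strictly in between if it is finite.

By our ordering, at most one of these limits is finite. Since $\sum_j\delta_j=\pi I$, none is, and exactly the first $b$ right movers have $\delta_a\to2\pi$. Thus $\ell_a(\lambda_I)\to-1$ for $a>b$ and $\ell_a(\lambda_I)\to1$ for $a\leq b$. This gives the first sign in (\ref{sign}). The second follows from the reflection $(\theta_j,\lambda)\to(-\theta_j,-\lambda)$, which sends $I\to2N-I$.

\subsection{\label{sec:STWZ}Comparison with the STWZ conjecture}

Introduce
\begin{equation}
y=\coth\frac\lambda2,\qquad X_j^\pm=\coth\frac{\theta_j\mp i\alpha_j}2 .
\end{equation}
We have $\ell_j=\tanh\frac{\theta_j-\lambda-i\alpha_j}2\big/\tanh\frac{\theta_j-\lambda+i\alpha_j}2$, and $\ell_j(0)=X_j^-/X_j^+=e^{-ip_j/2}$. For level-matched states, $\sum_jp_j=2\pi w$, we take $\varepsilon=(-1)^w$. Then (\ref{BE2}) becomes
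\begin{equation}\label{aux}
\prod_{j=1}^N\frac{y-X_j^+}{y-X_j^-}\;\frac{1-\frac1{yX_j^-}}{1-\frac1{yX_j^+}}=1 .
\end{equation}
This is the auxiliary equation of the $AdS_3$ Bethe ansatz \cite{BOS} with left and right momentum-carrying roots identified, which is the type of equation conjectured in \cite{STWZ}.

However, the $X^\pm$ are not the variables $x^\pm$ of the representation. Using $\sinh^2\theta+\kappa^2=4h\kappa/m$, one finds
\begin{gather}
\frac{X^+}{X^-}=e^{ip/2},\qquad X^+-\frac1{X^+}-X^-+\frac1{X^-}=\frac{ie}h,\nonumber\\
X^++\frac1{X^+}-X^--\frac1{X^-}=\frac{im}h\sqrt{1-\kappa^2}.\label{Zh}
\end{gather}
They are Zhukovsky variables with half the momentum, twice the coupling, and mass $m\sqrt{1-\kappa^2}$. This has two consequences.

First, the conjecture of \cite{STWZ} uses a constant mass in the Zhukovsky constraint. The $AdS_2$ representation is long, so symmetry allows $m$ to depend on $p$. By (\ref{var}), the mass in (\ref{Zh}) equals a constant $m_0$ exactly when
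\begin{equation}
m^2=m_0^2+16h^2\sin^4\frac p4,\qquad\mbox{that is,}\qquad e^2=m_0^2+16h^2\sin^2\frac p4 .
\end{equation}
The two-loop dispersion relation \cite{SWu} supports constant $m$ instead. In that case the constraint is corrected at relative order $\kappa^2$, which is $h^{-2}$ near the BMN limit.

Second, for a massless right mover $(X^+,X^-)$ tends to $(e^{ip/2},1)$, on a suitable branch of $\alpha$. Its factor in (\ref{aux}) becomes $(y-e^{ip/2})/(y-e^{-ip/2})$. Inserting the naive values $X^\pm=e^{\pm ip/2}$ would give the square of this expression. This accounts for the square observed in \cite{FT} when comparing with \cite{STWZ}.

We have not shown that (\ref{BE1}) is equivalent to the momentum-carrying equation of \cite{STWZ}. That equation is written in terms of the BES phase, and with a bosonic rank-one sector \cite{MSW}.

\section{Conclusions}

The massive $AdS_2$ R-matrix is the relativistic ${\cal N}=1$ R-matrix evaluated along the curve (\ref{var}). The exchange relation (\ref{exch}) gives its transfer matrix in the product form (\ref{main}). From this we obtained complete Bethe equations for massive, massless and mixed states, and a proof of the conjectured massless spectrum. For periodic fermions, the operators (\ref{q}) also make every level of the asymptotic spectrum at least fourfold degenerate.

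Several questions remain. The homogeneous ambiguity in (\ref{Sigma}) has to be fixed, for instance by the giant-magnon limit, which we have not matched. Result 6 concerns the massless building block of \cite{HPT}. How the six massless bosons and their superpartners are assembled from it, and with which scalar factors, is not determined here. Finally, (\ref{BE1}) and (\ref{BE2}) neglect wrapping effects, and they are the natural starting point for a mirror thermodynamic Bethe ansatz.

\begin{thebibliography}{99}
\bibitem{STWZ} D. Sorokin, A. Tseytlin, L. Wulff and K. Zarembo, {\it Superstrings in $AdS_2\times S^2\times T^6$}, arXiv:1104.1793.
\bibitem{HPT} B. Hoare, A. Pittelli and A. Torrielli, {\it Integrable S-matrices, massive and massless modes and the $AdS_2\times S^2$ superstring}, arXiv:1407.0303.
\bibitem{HPT2} B. Hoare, A. Pittelli and A. Torrielli, {\it The S-matrix algebra of the $AdS_2\times S^2$ superstring}, arXiv:1509.07587.
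\bibitem{FT} A. Fontanella and A. Torrielli, {\it Massless $AdS_2$ scattering and Bethe ansatz}, arXiv:1706.02634.
\bibitem{T} A. Torrielli, {\it On $AdS_2/CFT_1$ transfer matrices, Bethe ansatz and scale invariance}, arXiv:1708.09598.
\bibitem{FF} M. de Leeuw, C. Paletta, A. Pribytok, A. L. Retore and A. Torrielli, {\it Free fermions, vertex Hamiltonians, and lower-dimensional AdS/CFT}, arXiv:2011.08217.
\bibitem{SW} R. Shankar and E. Witten, Phys. Rev. D {\bf 17} (1978) 2134.
\bibitem{Sch} K. Schoutens, {\it Supersymmetry and factorizable scattering}, Nucl. Phys. B {\bf 344} (1990) 665.
\bibitem{Fel} B. U. Felderhof, Physica {\bf 65} (1973) 421.
\bibitem{Ahn} C. Ahn, Nucl. Phys. B {\bf 422} (1994) 449.
\bibitem{MS} M. Moriconi and K. Schoutens, {\it Thermodynamic Bethe ansatz for $N=1$ supersymmetric theories}, hep-th/9511008.
\bibitem{PV} B. Pozsgay and I. Vona, {\it Bethe ansatz with a large language model}, arXiv:2603.29932.
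\bibitem{Bei} N. Beisert, {\it The $su(2|2)$ dynamic S-matrix}, hep-th/0511082.
\bibitem{FS} S. Frolov and A. Sfondrini, {\it New dressing factors for $AdS_3/CFT_2$}, arXiv:2112.08896.
\bibitem{HL} R. Hern\'andez and E. L\'opez, {\it Quantum corrections to the string Bethe ansatz}, hep-th/0603204.
\bibitem{AMSW} M. C. Abbott, J. Murugan, P. Sundin and L. Wulff, {\it Scattering in $AdS_2/CFT_1$ and the BES phase}, arXiv:1308.1370.
\bibitem{RSTW} R. Roiban, P. Sundin, A. Tseytlin and L. Wulff, {\it The one-loop worldsheet S-matrix for the $AdS_n\times S^n\times T^{10-2n}$ superstring}, arXiv:1407.7883.
\bibitem{BOS} R. Borsato, O. Ohlsson Sax and A. Sfondrini, {\it All-loop Bethe ansatz equations for $AdS_3/CFT_2$}, arXiv:1212.0505.
\bibitem{SWu} P. Sundin and L. Wulff, {\it The $AdS_n\times S^n\times T^{10-2n}$ BMN string at two loops}, arXiv:1508.04313.
\bibitem{MSW} J. Murugan, P. Sundin and L. Wulff, {\it Classical and quantum integrability in $AdS_2/CFT_1$}, arXiv:1209.6062.
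\end{thebibliography}

\end{document}
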